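# Completeness of the Crum Transformation for the Supersymmetric KdV Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Mañas showed that Wronskian superdeterminants of eigenfunctions give solutions of the Manin–Radul SKdV equation. We prove a converse. Let the eigenvalues be replaced by a constant supermatrix. Their formula, applied to a finite-gap KdV solution, then gives exactly the algebro-geometric super solutions whose two body components have the same normalized spectral curve as that solution. Every other algebro-geometric solution is a Crum transform of its own body, up to a unipotent gauge that cannot always be omitted. A solution built from rational, exponential or abelian functions is algebro-geometric as soon as its body is, with no condition on the soul. In particular, all rational solutions with decaying body come from superdeterminants of polynomials.

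## 1 Introduction

The Manin–Radul super KdV system (MRSKdV) [13] is one of the basic supersymmetric integrable systems. It contains the KdV equation and the $N=1$ super KdV equation [14] as reductions. Liu [11] found its elementary Darboux transformation, and Liu and Mañas [12] iterated it to obtain a Crum formula in terms of superdeterminants. Li and Nimmo [9] unified the cases of an even and an odd number of steps and supplied the one missing superdeterminant. Li, Shemyakova and Voronov [10] identified Darboux transformations on the superline with invariant subspaces. These works describe the transformations, but they do not determine which solutions are reached.

For KdV much is known about this question. The decaying rational solutions are Darboux transforms of zero [1, 2], and Darboux transformations of finite-gap potentials preserve the normalized spectral curve [5]. There is a matrix analogue for rational potentials with trivial monodromy [7], and elliptic and abelian solutions are algebro-geometric [2, 8, 17]. On the supersymmetric side, algebro-geometric solutions of super KP hierarchies have been constructed from super curves [3, 15, 16]. We know of no completeness theorem for MRSKdV. The difficulty lies in the nilpotent part of a solution, its soul, which may have poles of high order, grow at infinity and deform the spectral curve.

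Here we prove such a theorem over any finitely generated Grassmann algebra. Theorem 1 characterizes the Crum transforms of finite-gap KdV solutions and describes all algebro-geometric solutions of MRSKdV. Theorem 2 shows that, for solutions built from rational, exponential or abelian functions, being algebro-geometric depends on the body alone.

In §2 we state the Crum formula with a supermatrix spectral parameter and prove its converse. In §3 we prove Theorem 2 and characterize the transforms of the vacuum and the rational solutions with decaying body. Two examples in §4 show that both the supermatrix parameter and the gauge factor are needed.

## 2 Crum Transformation for MRSKdV: Extension and Converse

Let $\Lambda$ be a complex Grassmann algebra with $N$ generators, and put $\partial=\partial/\partial x$ and $D=\partial_\vartheta+\vartheta\partial$. The MRSKdV system for an odd field $\alpha$ and an even field $u$ is

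$$4\alpha_t=(\alpha_{xx}+3\alpha D\alpha+6\alpha u)_x,\qquad 4u_t=(u_{xx}+3u^2+3\alpha Du)_x. \tag{1}$$

It is the Lax equation $L_t=[M,L]$ for

$$L=\partial^2+\alpha D+u,\qquad M=(L^{3/2})_+ .$$

The subscripts $\pm$ select the nonnegative and the negative powers of $D$. Orders of operators on the superline are counted in $D$. Solutions are holomorphic near a base point, which we take to be $x=t=0$.

With $\alpha=\xi+\vartheta(w_1-w_0)$ and $u=w_0+\vartheta\eta$, the system (1) becomes

$$\begin{aligned}
4\xi_t&=(\xi_{xx}+3(w_0+w_1)\xi)_x, & 4w_{0,t}&=(w_{0,xx}+3w_0^2+3\xi\eta)_x,\\
4\eta_t&=(\eta_{xx}+3(w_0+w_1)\eta-3\xi w_{0,x})_x, & 4w_{1,t}&=(w_{1,xx}+3w_1^2-3\xi\xi_x-3\xi\eta)_x.
\end{aligned}\tag{2}$$

The *body* of an object, marked by a bar, is obtained by setting the generators of $\Lambda$ to zero. The bodies $U_i=\bar w_i$ solve the KdV equation $4U_t=(U_{xx}+3U^2)_x$, and

$$\bar L=e_0(\partial^2+U_0)+e_1(\partial^2+U_1),\qquad e_1=\vartheta\partial_\vartheta,\quad e_0=1-e_1 .$$

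The body of a solution is again a solution. Every KdV solution $V$ gives a solution $(\alpha,u)=(0,V)$.

In what follows a star marks a background solution. The next two statements adapt results of [10, 12].

**Proposition 1.** *Let $\boldsymbol\theta=(\theta_0,\dots,\theta_{2k-1})$, with $\theta_j$ of parity $j$, satisfy*

$$L_*\boldsymbol\theta=\boldsymbol\theta K,\qquad \boldsymbol\theta_t=M_*\boldsymbol\theta,$$

*where $K$ is a constant even supermatrix over $\Lambda$. Assume that $\mathcal W=(D^i\theta_j)_{0\le i,j<2k}$ is invertible. Let $\hat{\mathcal W}$ be $\mathcal W$ with the row $D^{2k-2}\boldsymbol\theta$ replaced by $D^{2k}\boldsymbol\theta$. Then*

$$\alpha=\alpha_*-2D^3\ln\operatorname{sdet}\mathcal W,\qquad
u=u_*+2\partial\Big(\frac{\operatorname{sdet}\hat{\mathcal W}}{\operatorname{sdet}\mathcal W}\Big)+(\alpha_*+\alpha)D\ln\operatorname{sdet}\mathcal W \tag{3}$$

*solve (1). The monic operator $T$ of order $2k$ with $T\boldsymbol\theta=0$ satisfies*

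$$LT=TL_*,\qquad (\partial_t-M)T=T(\partial_t-M_*). \tag{4}$$

We call (3) a *Crum transform* of the background. For diagonal $K$ it is the even case of the theorem of [12].

**Proof:** Since $\mathcal W$ is invertible, an operator of order less than $2k$ that kills $\boldsymbol\theta$ is zero. By division with remainder, any differential operator that kills $\boldsymbol\theta$ has $T$ as a right factor. This applies to $TL_*$ and to $T_t+TM_*$, and gives (4) with differential operators $L$ and $M$.

Write $T=D^{2k}+aD^{2k-1}+bD^{2k-2}+\cdots$. Comparing coefficients in $LT=TL_*$ gives $L=\partial^2+\alpha D+u$ with

$$\alpha=\alpha_*-2a_x,\qquad u=u_*-2b_x-a(\alpha_*+\alpha).$$

The operator $M=TM_*T^{-1}+T_tT^{-1}$ differs from $L^{3/2}$ by terms of negative order, so $M=(L^{3/2})_+$. By (4), $\partial_t-M$ commutes with $L$.

Finally, $a=D\ln\operatorname{sdet}\mathcal W$ and $b=-\operatorname{sdet}\hat{\mathcal W}/\operatorname{sdet}\mathcal W$ by [12, Lemma 2]. That lemma uses only the linear system $T\boldsymbol\theta=0$. $\Box$

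**Lemma 1.** *Let $T$ be an even monic differential operator of order $2k$ that satisfies (4) for some differential operators $L,M$. Then $T$ arises from Proposition 1.*

**Proof:** The equation $T\psi=0$ is a first order linear system in $x$ for the functions $D^i\psi|_{\vartheta=0}$, $i<2k$. It therefore has a basis of solutions $\boldsymbol\theta'$, holomorphic in $t$, with $\mathcal W=1$ at $x=\vartheta=0$.

By (4), $(\partial_t-M_*)\boldsymbol\theta'=\boldsymbol\theta'A(t)$ for some matrix $A$. Put $\boldsymbol\theta=\boldsymbol\theta'C$, where $C_t=-AC$ and $C(0)=1$. Then $\boldsymbol\theta_t=M_*\boldsymbol\theta$. By (4) again, $L_*\boldsymbol\theta=\boldsymbol\theta K(t)$, and applying $\partial_t-M_*$ gives $K_t=0$. $\Box$

A KdV solution $V$ is *finite-gap* if $\partial^2+V$ commutes with a monic ordinary differential operator of odd order. That operator is quadratic over $\mathbb C[\partial^2+V]$ [4]. The normalization of the resulting curve is $y^2=f(\lambda)$, with $f$ monic and squarefree. We call $f$ the *spectral polynomial* of $V$. For instance, $V=0$ has $f=\lambda$.

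A solution of (1) is *algebro-geometric* if, at $t=0$, $L$ commutes with an even differential operator $Q$ whose body is monic of order $4g+2$ for some $g\ge0$. This includes the stationary solutions of all higher flows. The bodies $U_0,U_1$ are then finite-gap, and we write $f_0,f_1$ for their spectral polynomials.

To prove the converse of Proposition 1 we use the dressing method of Sato, Segal and Wilson [17, 18]. Put $S=1+\sum_{i\ge1}s_iD^{-i}$. The equation $LS=S\partial^2$ reads

$$2\partial s_i=-Ls_{i-2}+(-1)^i\alpha s_{i-1},\qquad s_0=1,\quad s_{-1}=0. \tag{5}$$

At $t=0$ we solve it with $s_i|_{x=0}=0$. We then extend $S$ in $t$ by $S_t=-(L^{3/2})_-S$, which determines the $s_i$ by successive integrations. The operator $LS-S\partial^2$ satisfies this same linear equation and vanishes at $t=0$. Hence, for all $t$,

$$LS=S\partial^2,\qquad S_t=MS-S\partial^3. \tag{6}$$

Let $\mathcal A$ be the even part of the algebra generated over $\Lambda$ by $\vartheta$ and $\partial_\vartheta$. It is the algebra of even $1|1$ supermatrices. It is finite-dimensional over $\mathbb C$, and its body map onto $\mathbb Ce_0\oplus\mathbb Ce_1$ has nilpotent kernel.

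An even pseudodifferential operator can be written $P=\sum p_i\partial^i$ with $\mathcal A$-valued coefficients. Those commuting with $\partial^2$ are the ones with coefficients independent of $x$. Writing $z$ for $\partial$, we identify the constant operators with $\mathcal C=\mathcal A((z^{-1}))$. Put $\lambda=z^2$ and $F=\mathbb C(\lambda)$. At $t=0$ define

$$\sigma(P)=\sum p_i(0)z^i,\qquad H=\{\sigma(RS):R\text{ an even differential operator}\},\qquad H_F=F\cdot H\subset\mathcal C .$$

**Lemma 2.**

**(i)** *We have $H=\mathcal A[\lambda]\oplus\mathcal A[\lambda]\,\omega$, where $\omega=\sigma(\partial S)$. In particular $\dim_FH_F=2\dim\mathcal A$.*

**(ii)** *If $c\in\mathcal C$ and $Hc\subset H_*$, then $T=ScS_*^{-1}$ is a differential operator for all $t$ and satisfies (4).*

**Proof:** (i) Division by $L$ gives $R=\sum_j(r_j+r_j'\partial)L^j$ with $\mathcal A$-valued functions $r_j,r_j'$. Since $\sigma(S)=1$, we obtain $\sigma(RS)=\sum_j(r_j(0)+r_j'(0)\omega)\lambda^j$. The sum is direct because $\omega=z+O(1)$, so the top term of a nonzero element of $\mathcal A[\lambda]\omega$ has odd degree in $z$.

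(ii) The relations (4) follow from (6). For each $m\ge0$ there is a differential operator $R$ with

$$\sigma(\partial^mSc)=\sigma(\partial^mS)\,c=\sigma(RS_*).$$

The kernel of $\sigma$ is a right ideal, so $\sigma(\partial^mT)=\sigma(R)\in\mathcal A[z]$. By induction on $m$, the coefficients of negative powers of $\partial$ in $T$ have zero Taylor series at $x=0$. Thus $T$ is differential at $t=0$. Since $T_t=MT-TM_*$, so are all its $t$-derivatives at $t=0$, and the claim follows by analyticity. $\Box$

For an algebro-geometric solution put $q=S^{-1}QS\in\mathcal C$. Then $\sigma(RS)q=\sigma(RQS)$, so

$$Hq\subset H. \tag{7}$$

Lemma 2(ii) shows that $SqS^{-1}$ is differential for all $t$. The commuting operator and the polynomials $f_i$ therefore persist in time.

Write $\bar q=q_0e_0+q_1e_1$ and $\bar\omega=\omega_0e_0+\omega_1e_1$, where $q_i=z^{2g+1}+\cdots$. By (7), the two-dimensional space $F+F\omega_i$ is stable under multiplication by $q_i$, and $q_i\notin F$. Hence

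$$F+F\omega_i=F(q_i)=F(y_i),\qquad y_i=\sqrt{f_i(z^2)}\in\mathbb C((z^{-1})). \tag{8}$$

This also shows that $f_i$ does not depend on $Q$. The degree of $f_i$ is odd, since $q_i$ is not an even series. So $y_i$ is an odd series in $z$.

The next lemma is the key step. It says that the soul has no effect once $\lambda$ is generic.

**Lemma 3.** *Let $(\alpha,u)$ be algebro-geometric.*

**(i)** *If $f_0=f_1$, then $H_F=\mathcal A\otimes F(y_0)$.*

**(ii)** *If the background is the body of $(\alpha,u)$, then $H_F=H_{*F}\,h$ for some $h\in\mathcal C$ with $\bar h=1$.*

**Proof:** Since $1\in H$, (7) shows that the commutative algebra $\mathcal B=F[q]$ satisfies $\mathcal A\mathcal B\subset H_F$. The body map sends $\mathcal B$, with nilpotent kernel, onto

$$\bar{\mathcal B}=F[\bar q]\subset F(y_0)e_0\oplus F(y_1)e_1 .$$

If $q_0$ and $q_1$ have different minimal polynomials over $F$, this inclusion is an equality by the Chinese remainder theorem. That is always the case when $f_0\ne f_1$.

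If the minimal polynomials agree, write $q_0=r+r'y_0$ with $r,r'\in F$. The top term $z^{2g+1}$ comes from $r'y_0$, so the conjugate $r-r'y_0$ begins with $-z^{2g+1}$. Therefore $q_1=q_0$ and $\bar{\mathcal B}=F(y_0)$.

When $f_0=f_1$, take $(E,y)=(1,y_0)$. When $f_0\neq f_1$, lift $e_0,e_1$ to complementary idempotents $E_0,E_1\in\mathcal B$, and take $(E,y)=(E_i,y_i)$. In each case $y\bar E\in\bar{\mathcal B}$. Square roots of units lift across a nilpotent ideal, so there is $Z\in\mathcal BE$ with $Z^2=y^2E$ and $\bar Z=y\bar E$. As $y$ is central in $\mathcal C$,

$$(Z-yE)(Z+y)=0 .$$

The second factor has the invertible body $y(1+\bar E)$, so it is invertible. Hence $yE=Z\in\mathcal B$.

If $f_0=f_1$, this gives $\mathcal A\otimes F(y_0)\subset H_F$, and the dimensions agree. That proves (i), and also (ii) with $h=1$.

If $f_0\ne f_1$, put $h=e_0E_0+e_1E_1$, so that $\bar h=1$. By (8), $H_{*F}=\sum_i\mathcal A\,F(y_i)e_i$. Since $e_ih=e_iE_i$, we get $H_{*F}h\subset\mathcal A\mathcal B\subset H_F$. The dimensions again agree. $\Box$

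We can now prove the main result.

**Theorem 1.** *Let $(\alpha,u)$ be a solution of (1).*

**(i)** *Let $V$ be a finite-gap KdV solution with spectral polynomial $f$. Then $(\alpha,u)$ is a Crum transform (3) of $(0,V)$ if and only if it is algebro-geometric and $f_0=f_1=f$.*

**(ii)** *The solution $(\alpha,u)$ is algebro-geometric if and only if $U_0,U_1$ are finite-gap and*

$$L=G\hat LG^{-1},\qquad \partial_t-M=G(\partial_t-\hat M)G^{-1},$$

*where $\hat L,\hat M$ belong to a Crum transform of the body of $(\alpha,u)$, and $G$ is an even differential operator with $\bar G=1$. If $f_0=f_1$, one can take $G=1$.*

**Proof:** We first show that the transforms are algebro-geometric. In both parts the background consists of two finite-gap KdV solutions. Multiply their commuting operators by powers of the Schrödinger operators so that the orders agree. This gives a monic operator $Q_*=e_0Q_0+e_1Q_1$ of order $4g+2$ that commutes with $L_*$.

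Choose a monic $p\in\mathbb C[\lambda]$ with $p(K)=0$. Then $TQ_*p(L_*)$ kills $\boldsymbol\theta$, so it equals $\hat QT$ with $\hat Q$ monic and differential. Thus $T$ conjugates the pair $(L_*,Q_*p(L_*))$ to $(\hat L,\hat Q)$. The Crum transform is therefore algebro-geometric, with the spectral polynomials of the background. In (ii) take $Q=G\hat QG^{-1}$, noting that $G^{-1}$ is differential because $G-1$ is nilpotent.

Conversely, assume the conditions in (i), and take $(0,V)$ as background. Lemma 3(i) gives $H_F=H_{*F}$. Since $H$ is finitely generated over $\mathbb C[\lambda]$, there is a monic polynomial $d$ of positive degree with $Hd(\lambda)\subset H_*$. By Lemma 2,

$$T=S\,d(\partial^2)\,S_*^{-1}$$

is differential and satisfies (4). It is monic, so Lemma 1 proves (i). With the body as background, the same argument gives the last sentence of (ii).

For a general algebro-geometric solution take the body as background, so that $S_*=\bar S$. Lemma 3(ii) gives a monic $d$ with $Hh^{-1}d(\lambda)\subset H_*$. Hence $T=Sh^{-1}d(\partial^2)S_*^{-1}$ is differential and satisfies (4). Its body $d(\bar L)$ is monic of some even order $n$.

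It remains to make $T$ monic. Let $I\subset\Lambda$ be the ideal spanned by the monomials of positive degree. Suppose that an operator equals $T'+R$, with $T'$ monic of order $n$ and with the coefficients of $R$ in $I^m$. Put $A=(RT'^{-1})_+$. Then

$$(1-A)(T'+R)=\big(T'+(RT'^{-1})_-T'\big)-AR. \tag{9}$$

The first term on the right is monic of order $n$, and $AR$ has coefficients in $I^{2m}$. Starting from $T'=\bar T$, finitely many steps give $T=G\hat T$ with $\hat T$ monic and $\bar G=1$. The operator $\hat T$ intertwines $L_*$ with $G^{-1}LG$, and $\partial_t-M_*$ with $G^{-1}(\partial_t-M)G$. Lemma 1 completes the proof. $\Box$

We add two remarks.

**(i)** When $f_0=f_1$, we may take $V=U_0$. The solution is then given by (3) in terms of eigenfunctions of one ordinary Schrödinger operator and their derivatives in the spectral parameter. An even number of seeds always suffices.

**(ii)** When $f_0\neq f_1$, we have no closed formula for $G$, but it can be constructed in finitely many steps. For $c\in\mathcal C$ with $\bar c=1$, the procedure (9) factors $\hat Sc=G^{-1}S'$ with $S'=1+O(D^{-1})$. Then $G\hat LG^{-1}=S'\partial^2S'^{-1}$ is the Lax operator of a solution. Every $G$ in the theorem arises in this way, from $c=\hat S^{-1}G^{-1}S$.

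## 3 Rational, Exponential and Elliptic Solutions

Let $Y$ be a smooth irreducible complex projective variety, with a regular vector field that has a Zariski dense integral curve. Restriction to that curve makes $\mathbb C(Y)$ a field of meromorphic functions of $x$, on which the vector field acts as $\partial$. The main examples are the following.

- $Y=\mathbb P^1$ gives the rational functions.
- $Y=(\mathbb P^1)^{r+1}$ gives $\mathbb C(x,e^{\kappa_1x},\dots,e^{\kappa_rx})$, with the $\kappa_i$ linearly independent over $\mathbb Q$. This covers all quotients of exponential polynomials.
- An abelian variety gives elliptic and abelian functions.

Let $\mathcal M$ be the field of meromorphic functions of $t$ on a disc. Then $\mathbb F=\mathcal M\cdot\mathbb C(Y)$ is the function field of $Y$ over $\mathcal M$. A solution is *of type $Y$* if its coefficient functions lie in $\mathbb F$. By these we mean the complex coefficients of $\xi,\eta,w_0,w_1$ in the monomial basis of $\Lambda$.

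Both $\partial$ and $\partial_t$ preserve the local ring of every prime divisor of $Y$ over $\mathcal M$. They therefore raise pole orders by at most one. Let $\pi$ be a local equation of such a divisor.

- The divisor is *transversal* if $\partial\pi$ is a unit. Then $\partial$ raises every positive pole order by exactly one.
- Otherwise it is *invariant*. Then $\partial$ does not raise pole orders.

**Theorem 2.** *For a solution of type $Y$ the following are equivalent:*

**(a)** *it is algebro-geometric;*

**(b)** *$U_0$ and $U_1$ are finite-gap;*

**(c)** *$U_0$ and $U_1$ have no pole along an invariant divisor.*

The idea of confining the higher flows to a finite-dimensional space goes back to [2]; see also [8, 17]. Here the poles of the soul are controlled by the linearized equation.

**Proof:** We have seen that (a) implies (b).

Assume (b), and let $U=U_i$. Then $\sum_{j\le g}c_j\operatorname{res}(\partial^2+U)^{j+1/2}$ is independent of $x$ for suitable constants with $c_g=1$, so it lies in $\mathcal M$. It consists of a nonzero multiple of $U^{g+1}$ and of monomials of lower degree in $U$ and its $x$-derivatives. A pole of $U$ along an invariant divisor would give this sum a pole there. This proves (c).

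Assume (c). Put $P_j=(L^{j+1/2})_+$ and

$$X_j=[P_j,L]=[L,(L^{j+1/2})_-].$$

The operator $X_j$ has order at most one, and its coefficients are differential polynomials in $\alpha,u$. The flows $\partial_{t_j}L=X_j$ commute [13], so each $X_j$ solves the linearization of (2). We shall bound the poles of $X_j$ uniformly in $j$. They can lie only on the finitely many divisors where the solution itself has poles.

*Invariant divisors.* The coefficient functions of $X_j$ are polynomials in those of the solution and in their $x$-derivatives. Every coefficient function other than $U_0,U_1$ comes with a Grassmann monomial of positive degree. So each term contains at most $N$ factors that are not derivatives of $U_0$ or $U_1$. By (c), the pole order of $X_j$ is at most $N$ times the largest pole order of the solution.

*Transversal divisors.* If $U_i$ had a pole of order $m\ge3$, the right side of the KdV equation would have a pole of order $2m+1$, and the left side one of order at most $m+1$. Hence $U_i$ has at most a double pole.

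List the coefficient functions $\varphi_1,\varphi_2,\dots$ of a solution of the linearized system by increasing Grassmann degree. Within each degree, put those of the variation of $\xi$ first. By (2), the system is then triangular:

$$4\varphi_{a,t}-(\varphi_{a,xx}+3V_a\varphi_a)_x=\sum_{b<a}R_{ab}\varphi_b,\qquad V_a\in\{2U_0,\;2U_1,\;U_0+U_1\}. \tag{10}$$

Here the $R_{ab}$ are fixed differential operators with coefficients in $\mathbb F$.

Suppose that $\varphi_a$ has a pole of order $m>0$. The coefficient of $\pi^{-m-3}$ on the left of (10) is a unit times

$$m(m+1)(\partial\pi)^2+3\pi^2V_a \pmod\pi .$$

This vanishes for at most one positive $m$. For every other $m$, the left side has a pole of order exactly $m+3$. By induction on $a$, the pole orders of all solutions of (10) in $\mathbb F$ have a common bound.

Thus the coefficient functions of all the $X_j$ lie in the space of sections of one divisor. That space is finite-dimensional over $\mathcal M$, so there is a relation $\sum_{j\le g}c_j(t)X_j=0$ with $c_g=1$. At a generic time $t_0$, the monic operator $Q=\sum c_j(t_0)P_j$ has order $4g+2$ and commutes with $L$. This is (a), with base time $t_0$. $\Box$

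On an abelian variety all integral curves are dense. Specializing $t$ shows that there are then no invariant divisors. Hence **every elliptic or abelian solution of MRSKdV is algebro-geometric**, and is described by Theorem 1.

We turn to the vacuum $\alpha_*=u_*=0$. Its seeds are

$$\boldsymbol\theta=\boldsymbol A\cosh\big(xK^{1/2}+tK^{3/2}\big)+\boldsymbol B\,K^{-1/2}\sinh\big(xK^{1/2}+tK^{3/2}\big),$$

where the rows $\boldsymbol A,\boldsymbol B$ depend only on $\vartheta$. Both matrix functions are entire in $K$, and their entries are exponential polynomials.

By a *Wronskian solution* of KdV we mean $2\partial^2\ln\operatorname{Wr}(\phi_1,\dots,\phi_k)$, where $\phi_{j,t}=\phi_{j,xxx}$ and $\partial^2$ acts on the $\phi_j$ by a constant matrix. Solitons, positons and the Adler–Moser solutions are of this form.

**Corollary 1.** *The Crum transforms of the vacuum are exactly the solutions of (1) whose coefficient functions are quotients of exponential polynomials in $x$, with coefficients in $\mathcal M$, and whose bodies $U_0,U_1$ are Wronskian solutions.*

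**Proof:** The two conditions are necessary, by the form of the seeds and by taking the body of $T$.

Conversely, if $U$ is a Wronskian solution, then $(0,U)$ is the Crum transform of the vacuum with seeds $\phi_j,\vartheta\phi_j$. By Theorem 1(i), $U$ is finite-gap with $f=\lambda$. Theorem 2 then shows that the given solution is algebro-geometric, and Theorem 1(i) applies with $V=0$. $\Box$

The next result is the supersymmetric counterpart of the theorem of Airault, McKean, Moser and Adler [1, 2]. It assumes nothing about the growth of the soul.

**Corollary 2.** *The solutions of (1) that are rational in $x$ and satisfy $U_0,U_1\to0$ as $x\to\infty$ are exactly the Crum transforms of the vacuum with $K$ nilpotent. Their seeds are polynomials in $x$ and $t$.*

**Proof:** If $K$ is nilpotent, the seeds are polynomials and each $U_i$ is $2\partial^2\ln$ of a polynomial.

Conversely, the only invariant divisor on $\mathbb P^1$ is $x=\infty$, so Theorem 2 applies. A rational finite-gap potential vanishing at infinity is $O(x^{-2})$ and has $f=\lambda$ [2], [6, Theorem 2.5]. By Theorem 1, the solution is a Crum transform of the vacuum, by an operator $T$ of some order $2k$. We show that $T$ can be replaced by an operator with polynomial kernel.

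Work at a generic time, taken as $t=0$. For any monic $c\in\mathcal C$ of order zero, the operator $Tc\,\partial^{-k}=1+\sum s_iD^{-i}$ satisfies (5), and the $s_i$ are meromorphic in $x\in\mathbb C$. If the earlier $s_j$ are rational, then $\partial s_i$ is rational, and hence so is $s_i$. Choose $c$ recursively so that every $s_i$ has zero constant term in its expansion at $x=\infty$.

Measure growth at infinity by giving $x$ degree $1$, $\vartheta$ degree $1/2$, and each generator of $\Lambda$ degree $-\mu$. For large $\mu$ we have $\deg\alpha\le-3/2$ and $\deg u\le-2$. Since $D$ lowers degrees by at least $1/2$, (5) gives $\deg s_i\le-i/2$. The coefficient functions of $s_i$ therefore have $x$-degree at most $N\mu-i/2$.

These functions all lie in the finite-dimensional space spanned by the coefficient functions of $T$. In that space the degrees of nonzero rational functions are bounded below. Hence $s_i=0$ for large $i$, and $T'=Tc\,\partial^{m-k}$ is differential for large $m$. It satisfies (4), so it remains differential for all $t$, as in Lemma 2. By Lemma 1 it is a Crum operator, with some supermatrix $K'$.

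At $t=0$, both components of the body of $T'$ have the form $\partial^m+\cdots$, with rational lower coefficients that vanish at infinity. Such an operator kills no nonzero combination of $e^{\kappa x}$ and $e^{-\kappa x}$ with $\kappa\ne0$. So $\bar K'$ has no nonzero eigenvalue, and $K'$ is nilpotent. $\Box$

**Reduction to the $N=1$ equation.** Setting $u=0$ in (1) gives the equation $4\alpha_t=(\alpha_{xx}+3\alpha D\alpha)_x$ of [13, 14], for which $U_0=0$. Its rational solutions with decaying body are thus all given by (3) on the vacuum, and so are its exponential-rational solutions with Wronskian body. Its elliptic solutions fall under Theorem 1(ii).

## 4 Super Solitons

Our first example shows that diagonal matrices $K$ do not suffice. Let $\beta,\gamma$ be generators of $\Lambda$ and let $\kappa\neq0$. On the vacuum take

$$A=\begin{pmatrix}\kappa&\beta\\ \gamma&\kappa\end{pmatrix},\qquad K=A^2,\qquad \boldsymbol\theta=(1,\vartheta)\cosh(xA+tA^3).$$

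Put $s=\kappa\tanh(\kappa x+\kappa^3t)$, so that $U=2s_x$ is the KdV soliton. Since $(A-\kappa)^3=0$, solving $T\boldsymbol\theta=0$ gives $T=\partial+aD+b$ with

$$a=-\beta s_\kappa+\vartheta\beta\gamma s_{\kappa\kappa},\qquad b=-s-\tfrac12\beta\gamma s_{\kappa\kappa}-\vartheta(\gamma s_\kappa+\beta ss_\kappa).$$

The resulting solution is

$$\alpha=\beta U_\kappa-\vartheta\beta\gamma U_{\kappa\kappa},\qquad
u=U+\tfrac12\beta\gamma U_{\kappa\kappa}+\vartheta\big(\gamma U_\kappa-\tfrac12\beta U_{x\kappa}\big).$$

For real $\kappa$ it is smooth and exponentially localized in real $x$.

No number of vacuum eigenfunctions produces it through the formulas of [12]. To see this, set all generators except $\beta$ to zero. The eigenvalues become complex numbers, so those formulas give rational functions of $x$ and of exponentials $e^{\kappa_jx+\kappa_j^3t}$. But $U_\kappa$ contains the factor $x+3\kappa^2t$, and $t$ is transcendental over that field.

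The second example shows that $G$ cannot be omitted from Theorem 1(ii). Take $\alpha=\nu\vartheta+\beta$ and $u=0$, with $\nu\in\mathbb C\setminus\{0\}$. Then $L=\bar L+\beta D$ commutes with $\partial$, and $f_0=\lambda$, $f_1=\lambda-\nu$. We have $L=G\bar LG^{-1}$ for the supersymmetry transformation

$$G=1+\nu^{-1}\beta(\partial_\vartheta-\vartheta\partial).$$

Suppose that $LT=T\bar L$ with $T$ monic of order $2k$. After setting the other generators to zero, write $T=\bar T+\beta T_1$. Then

$$[\bar L,\bar T]=0,\qquad [\bar L,T_1]+D\bar T=0 .$$

The first equation gives $\bar Te_1=p(\partial)e_1$ with $p$ monic of degree $k$. Also $e_0T_1e_1=R\,\partial_\vartheta$, where $R$ is an ordinary differential operator of degree less than $k$ in $\partial$. The second equation shows that

$$R_0=\nu^{-1}p(\partial)-R=\sum_{i=0}^k r_i\partial^{k-i}$$

satisfies $[\partial^2,R_0]=\nu R_0$. In terms of the coefficients,

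$$2\partial r_{i+1}+\partial^2r_i=\nu r_i,\qquad r_0=\nu^{-1}.$$

By induction, $r_i$ is a polynomial of degree exactly $i$ for every $i$. This contradicts $r_{k+1}=0$, so the solution is not a Crum transform of its body.
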